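# Spin of Baryons as Vortices on the $\eta'$ Domain Wall: Sharp Bounds without Rotational Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baryons on the $\eta'$ domain wall have been identified with vortices of a $U(N_f)_{N_c}$ Chern–Simons–Higgs theory, and a rotationally symmetric ansatz assigns the spin $N_cB^2/2$ to baryon number $B$. In this paper, we bound the spin without any ansatz. For one flavor and any analytic Higgs potential, $N_cB^2/2$ is the largest spin of a static solution free of antivortices, and only rotationally symmetric solutions reach it. For the self-dual potential and $B\ge2$, the spins that occur fill exactly the interval $N_cB/2<s\le N_cB^2/2$. For any number of flavors, every self-dual vortex with $B\geq1$ obeys $N_cB/9<s\le N_cB^2/2$, with equality only for the symmetric vortex in a single flavor. It follows that every self-dual vortex with $B=1$ is of this type and has spin $N_c/2$.

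## 1. Introduction

At large $N_c$, baryons are solitons of the meson fields [1,2]. For $N_f\ge2$, these solitons are skyrmions, protected by $\pi_3(SU(N_f))=\mathbb Z$. No such invariant is available for one flavor. Komargodski proposed that the one-flavor baryon, whose spin is $N_c/2$, is instead a quantum Hall droplet on the $\eta'$ domain wall [3]. The wall carries a Chern–Simons theory, which is conjectured to have a dual description with gauge group $U(N_f)$ at level $N_c$ and $N_f$ fundamental scalars [4,5].

Lin and Ma identified the vortices of this dual theory with baryons and multi-baryons [6,7]. Using a rotationally symmetric ansatz, they found the spin $s=N_cB^2/2$ for one flavor. For two flavors, a diagonal ansatz gave $s=N_c(n_1^2+n_2^2)/2$. They concluded that each baryon contributes a spin of at least $N_c/2$, and left other vortex structures open. The spin is not a topological invariant, so these formulas do not determine it outside the ansatz.

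More is known for the self-dual Abelian model [8,9], where a solution exists for every placement of the zeros of the scalar field [10,11]. Its spin can be expressed through the behavior of the field at the zeros [12,13]. Kim and Lee showed that it equals $B^2$ times the one-vortex spin at coincidence and tends to $B$ times that value at large separation [13]. The interpolation between these limits has been computed numerically for two vortices [13,14]. Non-Abelian self-dual vortices have been constructed from diagonal ansätze [15,16], and their moduli have been studied in [17]. To our knowledge, no bound on the spin of a general solution has been proved in either case.

In this paper, we establish three results.

**(A) One flavor, arbitrary potential.** Let the potential be real analytic and let the scalar field of a static vortex have finitely many zeros. Let their positive winding numbers add up to $N_+$ and their negative ones to $-N_-$, so that $B=N_+-N_-$. Then

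$$s\le \frac{N_c}{2}\left(N_+^2+N_-^2\right).\tag{1}$$

When $N_++N_-\ge1$, equality holds if and only if the vortex is rotationally symmetric.

**(B) One flavor, self-dual potential.** Every self-dual vortex with zeros of multiplicities $n_a$ satisfies

$$\frac{N_c}{2}\sum_a n_a^2\;\le\; s\;\le\;\frac{N_c}{2}\Big(\sum_a n_a\Big)^2.\tag{2}$$

Both inequalities are strict if there are two distinct zeros. For $B\ge2$, the set of spins that occur is exactly $(N_cB/2,\;N_cB^2/2]$.

**(C) Any number of flavors, self-dual potential.** Every self-dual vortex with $B\ge1$ satisfies

$$\frac{N_cB}{9}<s\le\frac{N_cB^2}{2}.\tag{3}$$

Equality holds if and only if the solution is a rotationally symmetric Abelian vortex embedded in one flavor. Every solution with $B=1$ is of this form.

All the constants are optimal except $1/9$, for which we make no such claim. The proofs do not assume that a solution is determined by its zeros.

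The paper is organized as follows. In Section 2, we recall the theory on the wall and express the spin as a positive integral. In Section 3, we treat one flavor and prove (A) and (B). In Section 4, we turn to several flavors and prove (C). Section 5 contains the conclusions and the remaining questions.

## 2. Baryons as Vortices

### 2.1. The Theory on the Domain Wall

We collect the $N_f$ fundamental scalars of the duality [5] into an $N_f\times N_f$ matrix $\Phi$. The gauge group acts on the left and the flavor group on the right. The two-flavor Lagrangian in [7] is written with a single doublet. Here we keep both doublets, and the counterpart of the diagonal ansatz is $\Phi=\mathrm{diag}(\phi_1,\phi_2)$. With $D_\mu=\partial_\mu-\mathrm ia_\mu$ and signature $(+,-,-)$, the Lagrangian is

$$\mathcal L=\operatorname{tr}D_\mu\Phi(D^\mu\Phi)^\dagger-V+\frac{\kappa}{2}\epsilon^{\mu\nu\lambda}\operatorname{tr}\Big(a_\mu\partial_\nu a_\lambda-\frac{2\mathrm i}{3}a_\mu a_\nu a_\lambda\Big),\qquad \kappa=\frac{N_c}{2\pi}.\tag{4}$$

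We use the notation

$$\rho=\Phi\Phi^\dagger,\qquad \alpha=-a_0,\qquad b=f_{12},\qquad j_i=-\mathrm i\left(D_i\Phi\,\Phi^\dagger-\Phi\,(D_i\Phi)^\dagger\right).$$

The potential has its Higgs vacuum at $\rho=\rho_0\mathbf 1$, where $\rho_0=N_cv^2$. By a *static vortex* we mean a smooth time-independent solution for which $\rho-\rho_0$, $\alpha$, $D_i\Phi$ and their first covariant derivatives decay exponentially. Its baryon number is $B=\frac1{2\pi}\int\operatorname{tr}b$, the winding number of $\det\Phi$. Integrals without a stated domain are over the plane.

For static fields, the equations of motion of $a_0$ and $a_i$ are the Gauss and Ampère laws,

$$\kappa\, b=\alpha\rho+\rho\alpha,\qquad j_i=\kappa\,\epsilon_{ij}D_j\alpha.\tag{5}$$

The momentum density is $-2\operatorname{Re}\operatorname{tr}(D_0\Phi)^\dagger D_i\Phi=-\operatorname{tr}\alpha j_i$. The sign of the angular momentum $J$ depends on the orientation of the wall, and we define the spin as $s=-J$. Ampère's law and an integration by parts give

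$$s=\int\operatorname{tr}\alpha\,(x_1j_2-x_2j_1)=-\frac\kappa2\int\mathbf x\cdot\nabla\operatorname{tr}\alpha^2=\frac{N_c}{2\pi}\int\operatorname{tr}\alpha^2.\tag{6}$$

This expression is familiar in the self-dual Abelian model, see for example [14], but it holds for any potential.

For $N_f=1$, we write $\Phi=\phi$. A vortex is *rotationally symmetric* if, after a translation and a gauge transformation,

$$\phi=p(r)e^{\mathrm iB\theta},\qquad \alpha=\alpha(r),\qquad \mathbf a=\frac{a(r)}{r}\,\mathbf e_\theta,\qquad a(0)=0,\quad a(\infty)=B.\tag{7}$$

The first expression in (6), together with Gauss's law, then gives the known value $s=2\pi\kappa\int_0^\infty(B-a)a'\,dr=N_cB^2/2$.

### 2.2. Self-Dual Vortices

The self-dual potential is $V=\kappa^{-2}\operatorname{tr}\rho(\rho-\rho_0)^2$. For $N_f=1$, it belongs to the class considered in [7] and has the required scaling with $N_c$. The energy is bounded below by $2\pi\rho_0|B|$. For $B>0$, this bound is saturated when $(D_1+\mathrm iD_2)\Phi=0$ and $\kappa\alpha=\rho_0-\rho$ [8,9,15]. We call such vortices *self-dual*.

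Whenever we discuss them, we measure $\Phi$ in units of $\sqrt{\rho_0}$ and lengths in units of $\kappa/2\rho_0$. We also set $D=D_1-\mathrm iD_2$ and $\bar D=D_1+\mathrm iD_2$, and define $\partial,\bar\partial$ in the same way, so that $\bar\partial\partial=\Delta$. The equations become

$$\bar D\Phi=0,\qquad b=\tfrac12\rho(1-\rho),\tag{8}$$

and the baryon number and spin are

$$B=\frac1{4\pi}\int\operatorname{tr}\rho(1-\rho),\qquad s=\frac{N_c}{8\pi}\int\operatorname{tr}(1-\rho)^2.\tag{9}$$

Locally, $\bar D\Phi=0$ implies $\Phi=\Gamma H$, with $\Gamma$ smooth and invertible and $H$ holomorphic in $z=x_1+\mathrm ix_2$ [18]. Hence $\det\Phi$ has exactly $B$ zeros, counted with multiplicity.

Let $X=D\Phi$, and let $h=\Phi^\dagger\Phi$, which is gauge invariant and has the same eigenvalues as $\rho$. Since $[\bar D,D]=-2b$, we have

$$\bar DX=-\rho(1-\rho)\Phi,\qquad \partial h=\Phi^\dagger X,\qquad \Delta h=X^\dagger X-h^2(1-h).\tag{10}$$

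These relations imply $0\le h\le1$. Otherwise, the largest eigenvalue of $h$ would attain a maximum greater than $1$ at some point, with a unit eigenvector $e$. The function $e^\dagger he$ would have a maximum there, although its Laplacian is positive by (10).

## 3. Spin of the Vortices for $N_f=1$

### 3.1. Upper Bound for an Arbitrary Potential

We first prove (A). The method combines the coarea formula and the isoperimetric inequality, as in Payne and Rayner [19] and in the work of Chanillo and Kiessling on Ginzburg–Landau vortices [20]. Here we apply it to the level curves of $\alpha$. The unknown density $\rho$ enters the two laws (5) with opposite powers and cancels, which makes the bound independent of the potential.

By Sard's theorem, almost every $t>0$ is a regular value of $\alpha$. For such $t$, the region $\Omega_t=\{\alpha>t\}$ is bounded and has a smooth boundary. Let $A(t)$ be its area and $L(t)$ its perimeter.

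Ampère's law shows that $\mathbf j\ne0$, and therefore $\phi\neq0$, on $\partial\Omega_t$. The vector

$$\mathbf u=\frac{\mathbf j}{2\rho}=\nabla\arg\phi-\mathbf a$$

is tangent to $\partial\Omega_t$, is positively oriented, and has length $\kappa|\nabla\alpha|/2\rho$. By Stokes' theorem, its circulation is

$$\frac\kappa2\oint_{\partial\Omega_t}\frac{|\nabla\alpha|}{\rho}\,d\ell=2\pi n(t)-\Psi(t),\qquad \Psi(t)=\int_{\Omega_t}b.\tag{11}$$

Here $n(t)\le N_+$ is the total winding number of the zeros inside $\Omega_t$.

Gauss's law gives $b=2\alpha\rho/\kappa\ge0$ on $\Omega_t$. Thus $\Psi$ is non-increasing, and (11) shows that $0\le\Psi\le2\pi N_+$. The coarea formula gives

$$-\Psi'(t)=\frac{2t}{\kappa}\oint_{\partial\Omega_t}\frac{\rho}{|\nabla\alpha|}\,d\ell.\tag{12}$$

We multiply (11) by (12) and apply the Cauchy–Schwarz and isoperimetric inequalities:

$$\frac12\frac{d}{dt}\left(2\pi N_+-\Psi\right)^2\;\ge\; t\,L(t)^2\;\ge\;4\pi t\,A(t).\tag{13}$$

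The function $(2\pi N_+-\Psi)^2$ is non-decreasing and lies between $0$ and $4\pi^2N_+^2$. Moreover, $\int_{\alpha>0}\alpha^2=2\int_0^\infty tA\,dt$. Integration of (13) therefore yields

$$\int_{\alpha>0}\alpha^2\le\pi N_+^2.$$

Charge conjugation reverses the sign of $\alpha$ and exchanges $N_+$ with $N_-$, so $\int_{\alpha<0}\alpha^2\le\pi N_-^2$. Inserting both estimates in (6) proves (1).

Now suppose that equality holds. By charge conjugation, we may assume $N_+\ge1$, so that $\max\alpha>0$. Both steps in (13) must be equalities for almost every $t$. By continuity, they are equalities throughout an interval of regular values in $(0,\max\alpha)$. On this interval, $\Omega_t$ is a disk of radius $R(t)$, and $|\mathbf u|$ takes a constant value $c(t)>0$ on its boundary.

Let $\boldsymbol\nu=-\nabla\alpha/|\nabla\alpha|$ be the outward normal. The curl of $\mathbf u$ can be computed in two ways:

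$$\nabla\times\mathbf u=\nabla\cdot\big(c(\alpha)\boldsymbol\nu\big)=-c'|\nabla\alpha|+\frac cR,\qquad \nabla\times\mathbf u=-b=-\frac{\alpha|\nabla\alpha|}{c}.$$

Hence $(c'-\alpha/c)|\nabla\alpha|=c/R>0$, and $|\nabla\alpha|$ is constant on each circle. If $\mathbf x_0(t)$ is the center of the circle, its normal velocity is $R'+\mathbf x_0'\cdot\boldsymbol\nu=-1/|\nabla\alpha|$. This is constant along the circle only if $\mathbf x_0'=0$. Therefore, $\alpha$ and $\rho=\kappa|\nabla\alpha|/2c$ are radial on an annulus.

In a local Coulomb gauge, the field equations express $\Delta\phi$, $\Delta a_i$ and $\Delta\alpha$ as analytic functions of the fields and their first derivatives. The solution is thus real analytic [21], and $\alpha$ and $\rho$ are radial everywhere. By (5), $b$ and $\mathbf j$ are also rotationally invariant. Since $\phi$ has finitely many zeros, it vanishes only at the center, and the solution is gauge equivalent to (7). The converse was shown below (7). This completes the proof of (A).

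### 3.2. Lower Bound for Self-Dual Vortices

For a self-dual vortex, let $\mathbf q_a$ be the distinct zeros of $\phi$, and let $n_a$ be their multiplicities. The function $w=-\ln\rho\ge0$ satisfies

$$\Delta w=f(w)-4\pi\sum_an_a\delta_{\mathbf q_a},\qquad f(w)=e^{-w}(1-e^{-w}).\tag{14}$$

Conversely, every non-negative, exponentially decaying solution of (14) defines a self-dual vortex [10,11]. With $F(w)=\frac12(1-e^{-w})^2$, we have $F'=f$ and $s=\frac{N_c}{4\pi}\int F(w)$.

The tensor

$$T_{ij}=\Big(F(w)+\frac12|\nabla w|^2\Big)\delta_{ij}-\partial_iw\,\partial_jw\tag{15}$$

has trace $2F$ and is divergence-free away from the zeros. The vector $G_{a,i}=\oint T_{ij}\nu_j\,d\ell$, taken on a small circle around $\mathbf q_a$, is therefore independent of the radius. For a vertical line that avoids the zeros, the divergence theorem gives

$$P_1(t)\equiv\int_{\mathbb R}T_{11}(t,x_2)\,dx_2=\sum_{a:\,q_{a,1}<t}G_{a,1}.\tag{16}$$

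Conservation laws on lines of this kind were studied by Gui [22]. We define $P_2(t)$ in the same way on horizontal lines. Letting $t\to\infty$ shows that $\sum_a\mathbf G_a=0$, and consequently

$$\int_{\mathbb R}(P_1+P_2)\,dt=-\sum_a\mathbf q_a\cdot\mathbf G_a.$$

Next, we integrate $\partial_i(T_{ij}x_j)=2F$ outside disks of radius $\varepsilon$ around the zeros. Near $\mathbf q_a$, the function $w+2n_a\ln|\mathbf x-\mathbf q_a|$ is smooth, so $\nu_iT_{ij}\nu_j=-2n_a^2/\varepsilon^2+O(1/\varepsilon)$ on the circle. As $\varepsilon\to0$, we find $2\int F=4\pi\sum_an_a^2-\sum_a\mathbf q_a\cdot\mathbf G_a$, that is,

$$s=\frac{N_c}{2}\sum_an_a^2+\frac{N_c}{8\pi}\int_{\mathbb R}(P_1+P_2)\,dt.\tag{17}$$

This is a rewriting of the decomposition into intrinsic and orbital parts in [12,13]. The new point is the sign of the second term.

We show that $P_1(t)\ge0$, with strict inequality if the line has zeros on both sides. By translation, we take $t=0$. On the half-plane $x_1>0$, consider the two functions

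$$w_\pm(x_1,x_2)=w(\pm x_1,x_2).$$

They have the same boundary values. We shall construct a source-free solution with these boundary values that lies below both.

Put $g(w)=w-f(w)$. This function vanishes at $0$ and is non-decreasing on $[0,\infty)$, since $f'=2e^{-2w}-e^{-w}\le1$. Equation (14) gives $(1-\Delta)w_\pm\ge g(w_\pm)$. Starting from $\psi_0=0$, let $\psi_{k+1}$ be the bounded solution of

$$(1-\Delta)\psi_{k+1}=g(\psi_k)\quad\text{for }x_1>0,\qquad \psi_{k+1}=w\quad\text{for }x_1=0.$$

The maximum principle and induction give $0\le\psi_k\le\psi_{k+1}\le w_\pm$. The sequence therefore converges to a function $\psi$ with

$$\Delta\psi=f(\psi),\qquad \psi_1\le\psi\le\min(w_+,w_-).$$

In particular, $\psi=w$ on the boundary. Because $f$ is bounded, elliptic estimates [23] show that $\psi$ is smooth up to the boundary and decays exponentially together with its gradient.

The tensor (15) built from $\psi$ is divergence-free in the whole half-plane. Its flux through the boundary vanishes, which means

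$$\int_{\mathbb R}\Big[F(w)+\frac12(\partial_2w)^2\Big]dx_2=\frac12\int_{\mathbb R}(\partial_1\psi)^2\,dx_2\qquad\text{at }x_1=0.$$

Substituting this relation in (16), we obtain

$$P_1(0)=\frac12\int_{\mathbb R}\left[(\partial_1\psi)^2-(\partial_1w)^2\right]dx_2=\frac12\int_{\mathbb R}\partial_1(w_+-\psi)\;\partial_1(w_--\psi)\,dx_2.\tag{18}$$

The functions $w_\pm-\psi$ are non-negative and vanish on the boundary. Both factors in (18) are therefore non-negative.

If there are zeros on both sides of the line, neither function vanishes identically, because $w_\pm$ are singular and $\psi$ is not. They satisfy $(1-\Delta)(w_\pm-\psi)\ge0$, so Hopf's lemma [23] makes both factors strictly positive.

The same argument applies to $P_2$. Equation (17) now gives the lower bound in (2). Two distinct zeros are separated by an interval of vertical or horizontal lines, so in that case the bound is strict. The upper bound in (2) and its strictness follow from (A), with $N_+=B$ and $N_-=0$.

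### 3.3. The Allowed Range of Spins

For $B\ge2$, the bounds (2) imply $N_cB/2<s\le N_cB^2/2$. To show that every value in this interval occurs, we place the zeros at $\mathbf q_a=(a\lambda,0)$, $a=1,\dots,B$, and increase $\lambda$ from zero. Since uniqueness is not assumed, we use a degree argument. It involves the auxiliary problem

$$\Delta w=f(w)-4\pi\mu\sum_{a=1}^B\delta_{\mathbf q_a},\qquad 0\le\mu\le1,\tag{19}$$

for non-negative, exponentially decaying $w$.

We first localize all solutions, with constants $C$ and $R$ that depend only on $B$. Integrating (19) gives $\int f(w)\le4\pi B$, and $\oint_{w=t}|\nabla w|\,d\ell\le4\pi B$ for every regular value $t>0$. The set $\{1/4<w<1/2\}$ therefore has bounded area, and the integral of $|\nabla w|^2$ over it is bounded. By the coarea formula and the Cauchy–Schwarz inequality, some regular level $t\in(1/4,1/2)$ has length at most $C$.

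Each component of $\{w>t\}$ contains one of the $\mathbf q_a$, because $w$ is subharmonic elsewhere. It follows that $w\le1/2$ wherever the distance $d(\mathbf x)$ to the nearest $\mathbf q_a$ is at least $R$. In that region, $f(w)\ge w/4$. Comparison with a multiple of $\sum_aK_0(|\mathbf x-\mathbf q_a|/2)$, where $K_0$ is the modified Bessel function, and interior gradient estimates give

$$w+|\nabla w|\le Ce^{-d(\mathbf x)/2}\qquad\text{for }d(\mathbf x)\ge R+1.\tag{20}$$

Now take $\mu=1$ and $\lambda$ large. By (16), $P_2$ vanishes, while $P_1$ vanishes outside $(\lambda,B\lambda)$ and is constant between consecutive zeros. We evaluate $P_1$ midway between them, where $d\ge\lambda/4+|x_2|/2$. Equations (17) and (20) show that every solution satisfies

$$0<s-\frac{N_cB}{2}\le CN_c\,\lambda\, e^{-\lambda/4}.\tag{21}$$

It remains to connect $\lambda=0$ to an arbitrarily large value $\lambda=\Lambda$. Write $w=w_0+\xi$, with $w_0=2\mu\sum_aK_0(|\mathbf x-\mathbf q_a|)$. Consider the fixed-point equation

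$$\xi=\mathcal T_{\mu,\lambda}(\xi)\equiv(1-\Delta)^{-1}g\big(\max(w_0+\xi,0)\big)\tag{22}$$

in the Banach space of continuous functions with finite norm $\sup e^{|\mathbf x|/3}|\xi|$. Fixed points are non-negative, so they give solutions of (19).

Since $0\le g(w)\le\frac32w^2$, the map $\mathcal T$ sends bounded sets to families that are uniformly Lipschitz and uniformly $O(e^{-2|\mathbf x|/3})$. It is therefore compact. By dominated convergence, it is also jointly continuous in $\xi$ and $(\mu,\lambda)\in[0,1]\times[0,\Lambda]$.

The fixed points are bounded uniformly in the parameters. Outside a fixed disk, this follows from (20). Inside the disk, it follows from the equation $\Delta\xi=f(w)-w_0$, whose right-hand side is bounded in $L^2$.

At $\mu=0$, the maximum principle leaves only the fixed point $\xi=0$. Its index is $1$, because $\mathcal T$ is quadratically small there. The Leray–Schauder degree of $1-\mathcal T$ on a large ball is thus $1$ for all values of the parameters.

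The continuation theorem [24,25] states that a continuous compact one-parameter family of maps, with uniformly bounded fixed points and non-zero degree, has a connected set of fixed points joining the two ends of the parameter interval. We apply it at $\mu=1$. The spin is continuous on the resulting set. It equals $N_cB^2/2$ at $\lambda=0$ by (2), and it obeys (21) at $\lambda=\Lambda$. Since $\Lambda$ is arbitrary, every value in $(N_cB/2,\,N_cB^2/2]$ is attained. This completes the proof of (B).

## 4. Spin of the Vortices for $N_f>1$

We now consider an arbitrary self-dual vortex with $B\ge1$. The matrix $h(\mathbf x)$ need not be diagonal in any fixed flavor basis, so the equations do not split into copies of the one-flavor problem.

### 4.1. A Trace Identity

Let $\rho_1\le\dots\le\rho_{N_f}$ be the eigenvalues of $h$. At each point, choose orthonormal color and flavor bases in which $\Phi=\mathrm{diag}(\sqrt{\rho_i})$, and let $X_{ij}$ be the entries of $X$ in these bases.

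For an integer $k\ge0$, Equation (10) and the relation $\Phi h^{l}\Phi^\dagger=\rho^{l+1}$ give

$$\bar\partial\operatorname{tr}(h^k\partial h)=\sum_{l=0}^k\operatorname{tr}\left(h^lX^\dagger\rho^{k-l}X\right)-\operatorname{tr}h^{k+2}(1-h).$$

The left-hand side integrates to zero. For $\chi(t)=t^{k+1}$, we thus obtain

$$\int\sum_{i,j}\frac{\chi(\rho_i)-\chi(\rho_j)}{\rho_i-\rho_j}\,|X_{ij}|^2=\int\sum_i\chi(\rho_i)\,\rho_i(1-\rho_i),\tag{23}$$

where the quotient means $\chi'(\rho_i)$ when $\rho_i=\rho_j$. By linearity and polynomial approximation, (23) holds for every $\chi\in C^1[0,1]$ with $\chi(0)=0$.

### 4.2. Upper Bound

For non-decreasing $\chi$, every term on the left of (23) is non-negative. We keep only the terms with $\rho_i=\rho_j$.

The eigenvalues are Lipschitz functions, and hence differentiable almost everywhere. At a point where all are differentiable, let $\Pi$ project onto the eigenspace of $h$ with eigenvalue $r$. The derivatives $\partial_k\rho_i$ belonging to this eigenspace are the eigenvalues of $\Pi\,\partial_kh\,\Pi$. Using $\partial h=\Phi^\dagger X$ and the Hilbert–Schmidt norm, we find

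$$\sum_{\rho_i=r}|\nabla\rho_i|^2=\|\Pi\,\partial h\,\Pi\|^2=r\sum_{\rho_i=\rho_j=r}|X_{ij}|^2.$$

It follows that

$$\int\sum_i\chi'(\rho_i)\frac{|\nabla\rho_i|^2}{\rho_i}\le\int\sum_i\chi(\rho_i)\,\rho_i(1-\rho_i).\tag{24}$$

For $0<t<1$, let $A_i(t)$ be the area of $\{\rho_i<t\}$ and $L_i(t)$ the length of $\{\rho_i=t\}$. Define

$$m(t)=\frac1t\sum_i\int_{\rho_i=t}|\nabla\rho_i|\,d\ell,\qquad M(t)=\sum_i\int_{\rho_i>t}\rho_i(1-\rho_i).$$

By the coarea formula for Lipschitz functions [26], (24) reads $\int_0^1\chi'm\,dt\le\int_0^1\chi'M\,dt$. Since $\chi'\ge0$ is arbitrary, $m\le M$ almost everywhere.

The function $M$ is non-negative and non-increasing, with $M(0^+)=4\pi B$. The coarea formula also gives, almost everywhere,

$$-M'(t)\ge t(1-t)\sum_i\int_{\rho_i=t}\frac{d\ell}{|\nabla\rho_i|}.$$

The Cauchy–Schwarz and isoperimetric inequalities now yield

$$-MM'\ge(1-t)\Big(\sum_iL_i\Big)^2\ge4\pi(1-t)\Big(\sum_i\sqrt{A_i}\Big)^2\ge4\pi(1-t)\sum_iA_i.\tag{25}$$

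Since $\int_0^1(1-t)A_i\,dt=\frac12\int(1-\rho_i)^2$, integration over $t$ gives $\int\operatorname{tr}(1-\rho)^2\le4\pi B^2$. By (9), this is the upper bound in (3).

If equality holds, the last step in (25) forces $A_2(t)=0$ for almost every $t$, because $A_1\ge A_2$. Thus $\rho_2=\dots=\rho_{N_f}=1$ everywhere.

Choose a point, and a unit vector $e$ with $he=e$ at that point. The function $y=e^\dagger(1-h)e$ is non-negative and vanishes there. By (10),

$$\Delta y=-|Xe|^2+e^\dagger h^2(1-h)e\le y.$$

The strong maximum principle gives $y\equiv0$, so $he=e$ and $Xe=0$ everywhere. Together with $\bar D\Phi=0$, this shows that $\Phi e$ is covariantly constant.

We obtain in this way $N_f-1$ orthonormal, covariantly constant color vectors. The remaining column of $\Phi$ is orthogonal to them. Completing these vectors to a unitary frame and making a constant flavor rotation, we arrive at

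$$\Phi=\mathrm{diag}(\phi,1,\dots,1),\tag{26}$$

with the gauge field confined to the first entry. The field $\phi$ is a one-flavor vortex of spin $N_cB^2/2$, so it is rotationally symmetric by (A). Conversely, every such embedding saturates the bound.

### 4.3. The Single Baryon

For $B=1$, the determinant of $\Phi$ has one simple zero, which we place at $z=0$. Away from it, consider $W=\operatorname{tr}(\Phi^{-1}X)^2$. Equation (10) gives $\Phi^{-1}X=h^{-1}\partial h$ and $\bar\partial(\Phi^{-1}X)=-h(1-h)$. Therefore,

$$\bar\partial W=\partial\operatorname{tr}(1-h)^2.\tag{27}$$

Near the origin, write $\Phi=\Gamma H$ as in Section 2.2. Then $X\Phi^{-1}$ is conjugate to $\partial H\,H^{-1}$ plus a bounded matrix.

The matrix $\frac{dH}{dz}H^{-1}$ has a simple pole. Its residue has rank one, because the adjugate of $H(0)$ has rank one. The residue also has trace one, because the trace of this matrix is $\frac{d}{dz}\ln\det H$. The square of the residue thus has trace one. Since $\partial z=2$, we find $W=4/z^2+O(1/|z|)$.

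We multiply (27) by $z$ and integrate over $|z|>\varepsilon$. As $\varepsilon\to0$, the left-hand side tends to

$$-\lim_{\varepsilon\to0}\oint_{|z|=\varepsilon}\frac{z^2W}{|z|}\,d\ell=-8\pi,$$

and the right-hand side tends to $-2\int\operatorname{tr}(1-h)^2$. By (9), the spin is exactly $N_c/2$.

Every $B=1$ vortex therefore saturates the upper bound, and has the form (26) with $\phi$ rotationally symmetric. The radial topological solution of (14) with a given multiplicity is unique [27]. Hence the $B=1$ solutions, modulo gauge transformations, are labeled precisely by $\mathbb R^2\times\mathbb{CP}^{N_f-1}$. This family was constructed in [15]; the argument above shows that there are no others.

### 4.4. Lower Bound

The half-plane argument of Section 3.2 relies on a scalar comparison principle. For matrix fields, we use integral estimates instead. Set $\sigma=1-\rho$ and

$$S=\int\operatorname{tr}\sigma^2,\qquad K=\int\operatorname{tr}X^\dagger X,\qquad Q=\int\operatorname{tr}(X^\dagger X)^2,\qquad Y=\int\operatorname{tr}\rho^2\sigma^2.$$

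The choice $\chi(t)=t$ in (23) gives $K=\int\operatorname{tr}\rho^2\sigma$, which is positive for $B\ge1$. The choice $\chi(t)=2t-t^2$, followed by the Cauchy–Schwarz inequality, gives

$$K+Y=\int\operatorname{tr}\left[\sigma XX^\dagger+(1-h)X^\dagger X\right]\le2\sqrt{SQ}.\tag{28}$$

We next bound $Q$ by $K$. Integration by parts, together with (10) and $\rho\sigma\le1/4$, yields

$$\|DX\|_{L^2}^2=\|\bar DX\|_{L^2}^2+2\int\operatorname{tr}X^\dagger bX=\int\operatorname{tr}\left[\rho^3\sigma^2+\rho\sigma XX^\dagger\right]\le\frac K2.$$

Expanding $\int\partial\operatorname{tr}(X^\dagger XX^\dagger\Phi)=0$ with the help of (10), we also find

$$Q=\int\operatorname{tr}\left[\rho^2\sigma XX^\dagger+h^2(1-h)X^\dagger X\right]-\int\operatorname{tr}\left[(DX)\,X^\dagger\Phi X^\dagger\right].$$

The first integral is at most $8K/27$, since $t^2(1-t)\le4/27$ on $[0,1]$. The operator norm of $\Phi$ is at most one, so Hölder's inequality for matrices gives $\|X^\dagger\Phi X^\dagger\|_{L^2}^2\le Q$. Consequently,

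$$Q\le\frac{8K}{27}+\sqrt{\frac{QK}{2}}\le\frac{8K}{27}+\frac Q2+\frac K4,\qquad\text{so that}\qquad Q\le\frac{59}{54}K.\tag{29}$$

Squaring (28) and using $(K+Y)^2\ge K(K+2Y)$, we obtain $K+2Y\le\frac{118}{27}S$. Finally, (9) and the inequality $t-2t^2\le1/8$ give

$$4\pi B=K+\int\operatorname{tr}\rho\sigma^2\le\frac{118}{27}S+\int\operatorname{tr}(\rho-2\rho^2)\sigma^2\le\Big(\frac{118}{27}+\frac18\Big)S<\frac92S.$$

Since $s=N_cS/8\pi$, we conclude that $s>N_cB/9$. This completes the proof of (C).

## 5. Conclusions and Discussion

The value $N_cB^2/2$ assigned to multi-baryons in [6,7] is an extremal value of the spin. For one flavor, it is the maximum over all static solutions without antivortices, whatever the analytic Higgs potential. At the self-dual point, it is the maximum over the self-dual solutions for any number of flavors. In both cases, it is attained only by the rotationally symmetric one-flavor vortex.

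For one flavor, the statement that each baryon contributes at least $N_c/2$ holds for every self-dual solution. Multi-baryons of the same mass realize every spin in $(N_cB/2,\,N_cB^2/2]$. For several flavors, all self-dual vortices have spin of order $N_c$ or larger, with a bound independent of $N_f$. Thus, no classical self-dual solution, diagonal or not, describes a baryon whose spin stays finite as $N_c\to\infty$.

The optimal lower bound for $N_f\ge2$ and $B\ge2$ remains undetermined. For diagonal solutions, result (B) applied to each entry gives $s\ge N_cB/2$. When $N_f\ge B$, this value is attained by placing one vortex in each of $B$ flavors. The best constant in the lower bound (3) therefore lies between $1/9$ and $1/2$. We have not decided whether a non-diagonal solution can fall below $N_cB/2$.

Our results concern classical solutions of the theory (4), which gives the leading order in $N_c$. The identification of this theory with the dynamics of the $\eta'$ wall is still conjectural [4,6,7], and QCD is not known to select the self-dual potential. Result (A) does not depend on that selection. Extending (B) and (C) away from self-duality, and including quantum corrections, are natural next steps.

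## References

1. Skyrme, T.H.R. A nonlinear field theory. *Proc. R. Soc. Lond. A* **1961**, *260*, 127–138.
2. Witten, E. Baryons in the $1/N$ expansion. *Nucl. Phys. B* **1979**, *160*, 57–115.
3. Komargodski, Z. Baryons as quantum Hall droplets. arXiv:1812.09253.
4. Gaiotto, D.; Komargodski, Z.; Seiberg, N. Time-reversal breaking in QCD$_4$, walls, and dualities in 2+1 dimensions. *J. High Energy Phys.* **2018**, *01*, 110.
5. Hsin, P.S.; Seiberg, N. Level/rank duality and Chern–Simons-matter theories. *J. High Energy Phys.* **2016**, *09*, 095.
6. Lin, F.; Ma, Y.L. Baryons as vortexes on the $\eta'$ domain wall. *J. High Energy Phys.* **2024**, *05*, 270.
7. Lin, F.; Ma, Y.L. Baryon construction with $\eta'$ meson field. arXiv:2501.18159.
8. Hong, J.; Kim, Y.; Pac, P.Y. Multivortex solutions of the Abelian Chern–Simons–Higgs theory. *Phys. Rev. Lett.* **1990**, *64*, 2230.
9. Jackiw, R.; Weinberg, E.J. Self-dual Chern–Simons vortices. *Phys. Rev. Lett.* **1990**, *64*, 2234.
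10. Wang, R. The existence of Chern–Simons vortices. *Commun. Math. Phys.* **1991**, *137*, 587–597.
11. Spruck, J.; Yang, Y. Topological solutions in the self-dual Chern–Simons theory: existence and approximation. *Ann. Inst. H. Poincaré Anal. Non Linéaire* **1995**, *12*, 75–97.
12. Kim, S.K.; Min, H. Statistical interactions between Chern–Simons vortices. *Phys. Lett. B* **1992**, *281*, 81.
13. Kim, Y.; Lee, K. Vortex dynamics in self-dual Chern–Simons Higgs systems. *Phys. Rev. D* **1994**, *49*, 2041; arXiv:hep-th/9211035.
14. Strilka, R.J. Moduli-space dynamics and the interaction Lagrangian of self-dual Chern–Simons–Higgs vortices. arXiv:2612.20873.
15. Aldrovandi, L.G.; Schaposnik, F.A. Non-Abelian vortices in Chern–Simons theories and their induced effective theory. arXiv:hep-th/0702209.
16. Chen, S.; Han, X.; Lozano, G.; Schaposnik, F.A. Existence theorems for non-Abelian Chern–Simons–Higgs vortices with flavor. arXiv:1309.1919.
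17. Gudnason, S.B.; Eto, M. The moduli space of non-Abelian vortices in Yang–Mills–Chern–Simons–Higgs theory. arXiv:2106.15483.
18. Koszul, J.L.; Malgrange, B. Sur certaines structures fibrées complexes. *Arch. Math.* **1958**, *9*, 102–109.
19. Payne, L.E.; Rayner, M.E. An isoperimetric inequality for the first eigenfunction in the fixed membrane problem. *Z. Angew. Math. Phys.* **1972**, *23*, 13–15.
20. Chanillo, S.; Kiessling, M.K.-H. Curl-free Ginzburg–Landau vortices. arXiv:math/9804118.
21. Morrey, C.B. On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I. *Am. J. Math.* **1958**, *80*, 198–218.
22. Gui, C. Hamiltonian identities for elliptic partial differential equations. *J. Funct. Anal.* **2008**, *254*, 904–933.
23. Gilbarg, D.; Trudinger, N.S. *Elliptic Partial Differential Equations of Second Order*; Springer: Berlin, Germany, 2001.
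24. Leray, J.; Schauder, J. Topologie et équations fonctionnelles. *Ann. Sci. Éc. Norm. Supér.* **1934**, *51*, 45–78.
25. Browder, F.E. On continuity of fixed points under deformations of continuous mappings. *Summa Brasil. Math.* **1960**, *4*, 183–191.
26. Evans, L.C.; Gariepy, R.F. *Measure Theory and Fine Properties of Functions*; CRC Press: Boca Raton, FL, USA, 1992.
27. Chen, X.; Hastings, S.; McLeod, J.B.; Yang, Y. A nonlinear elliptic equation arising from gauge field theory and cosmology. *Proc. R. Soc. Lond. A* **1994**, *446*, 453–478.
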